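\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Eg}{\mathbb{E}}
\newcommand{\Pg}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pid}{\pi^{\diamond}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\tcov}{t_{\rm cov}}
\newcommand{\taucov}{\tau_{\rm cov}}

\title{A short proof of the mixing and relaxation time bounds\\ for random walk on wreath product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

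\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite connected regular graph, and let $H$ carry a reversible ergodic Markov chain. Komj\'athy and Peres found the order of the relaxation time of the lamplighter walk on $H\wr G$ and bounded its mixing time, using strong stationary times and the blanket time theorem of Ding, Lee and Peres. We give short elementary proofs of both results. The required estimate on local times is proved directly, by two applications of optional stopping and Gaussian integration by parts. The argument also shows that for $|G|\ge3$ the mixing time always has order $\tcov(G)+|G|\,\tmix(H,1/|G|)$, with no assumption of laziness or halting states on the lamps.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be finite connected graphs, each with at least two vertices. Assume that $G$ is regular, put $n=|G|$, and let $P$ be the transition matrix of lazy simple random walk on $G$. Let $Q$ be an irreducible aperiodic transition matrix on $H$, reversible with respect to $\pi_H$. A vertex of the wreath product $H\wr G$ is a pair $(f,x)$, where $f\in H^G$ lists the states of the lamps and $x\in G$ is the position of the walker.

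Consider two elementary moves on $H\wr G$. The move $U$ updates the lamp at the walker's position by $Q$, and the move $W$ updates the walker's position by $P$. The \emph{generalized lamplighter walk} has transition matrix
\[
K=UWU .
\]
Thus a step from $x$ to $y$ updates the lamps at $x$ and at $y$. If $x=y$, that lamp is updated twice, in agreement with the count of lamp moves in \cite{KP}. The matrices $U$, $W$ and $K$ are reversible with respect to $\pid(f,x)=n^{-1}\prod_v\pi_H(f_v)$.

\subsection{Main Results}

For each of our chains, $d(t)$ is the total variation distance from stationarity at time $t$, maximized over the starting state. The mixing time $\tmix(\cdot,\ve)$ is the least $t\ge0$ with $d(t)\le\ve$, and $\tmix(\cdot)=\tmix(\cdot,1/4)$. The relaxation time is $\trel=1/(1-\la_*)$, where $\la_*$ is the largest modulus of an eigenvalue other than $1$. For the walk on $G$, let $\tau_y$ be the hitting time of $y$, let $\taucov=\max_y\tau_y$, and put
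\[
\thit(G)=\max_{x,y}\E_x\tau_y,\qquad \tcov(G)=\max_x\E_x\taucov .
\]
The following two theorems contain the main results of Komj\'athy and Peres \cite[Theorems 1.3 and 1.4]{KP}.

\begin{theorem}\label{thm:rel}
The relaxation time of the generalized lamplighter walk satisfies
\[
\frac14\le\frac{\trel(H\wr G)}{\thit(G)+n\,\trel(H)}\le4 .
\]
\end{theorem}

\begin{theorem}\label{thm:mix}
Let $\ve_n=1/\max\{n,3\}$. Then
\begin{equation}\label{eq:mix}
\frac1{92}\le\frac{\tmix(H\wr G)}{\tcov(G)+n\,\tmix(H,\ve_n)}\le129 .
\end{equation}
Moreover, for a universal constant $c>0$,
\begin{equation}\label{eq:mixlow}
\tmix(H\wr G)\ge c\,\bigl(\tcov(G)+\trel(H)\,n\log n+n\,\tmix(H)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{KP}, the bound \eqref{eq:mixlow} is proved for lazy $Q$, and the lower bound in \eqref{eq:mix} is proved when the chain on $H$ has a strong stationary time with halting states. Neither assumption is needed here. A general formula for the mixing time was left as an open problem in \cite[after Theorem 2.6]{KPnotes}; \eqref{eq:mix} gives one up to constants.
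\end{remark}

\begin{remark}
Two of our conventions correct the literal statements in \cite{KP}. To see that both are needed, take $H=\{0,1\}$ and let $Q$ flip the state with probability $q$.

First, $\trel$ is defined in \cite{KP} through the second largest eigenvalue $\la_2$. This equals $\la_*$ for $K$ and for every lazy $Q$. In the example, however, $(-1)^{\sum_vf_v}$ is an eigenfunction of $K$ with eigenvalue $(1-2q)^2$. Hence $\trel(H\wr G)\to\infty$ as $q\to1$, while $1/(1-\la_2(Q))$ stays bounded. So the upper bound requires $\la_*$. The lower bound with $\la_*$ implies the one with $\la_2$.

Second, $\ve_n$ differs from $1/n$ when $n=2$. In the example $\tmix(H,1/2)=0$ however small $q$ is, so the value $1/2$ cannot be used.
\end{remark}

\subsection{Previous Work}

H\"aggstr\"om and Jonasson \cite{HJ} studied two-state lamps over cycles and complete graphs. Peres and Revelle \cite{PR} related the relaxation and mixing times for two-state lamps to $\thit(G)$ and $\tcov(G)$; see also \cite[Chapter 19]{LPW}. For general lamps, the only earlier proof we know is that of \cite{KP}, which is surveyed in \cite{KPnotes}. It constructs strong stationary times on $H\wr G$ and estimates sums of excursion lengths. It also invokes the comparison of mixing times with optimal stopping rules from \cite{PS}, and Feige's lower bound on cover times \cite{Feige}.

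The deepest input in \cite{KP} is the theorem of Ding, Lee and Peres \cite{DLP} that blanket and cover times are comparable, which Winkler and Zuckerman \cite{WZ} had conjectured. It is used to show that every vertex is visited $k$ times within $O(\tcov(G)+nk)$ steps. (For more on such multiple cover times, see \cite{CDL,HP}.) The proof in \cite{DLP} rests on the generalized second Ray--Knight theorem and on majorizing measures. Zhai \cite{Zhai}, following Ding \cite{Ding}, obtained sharp cover time estimates from a stochastic domination in the Ray--Knight theorem, found earlier by Lupu \cite{Lupu}. That route passes through the metric graph or a discrete approximation of it.

We keep the idea of \cite{DLP} of comparing both times with the maximum of the Gaussian free field. Up to constants, the two inequalities we need (Lemmas \ref{lem:cover} and \ref{lem:multi}) are known from that work. What we believe to be new is their proof, which consists of writing down two potentials and computing their drift over one step. The second potential is inspired by the ``follow the perturbed leader'' method of online learning \cite{KV}.

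Several other ideas are borrowed. Expanding the lamps in a product basis is a familiar device in the spectral theory of lamplighter walks; compare \cite{LNW}. Bounding the cover time by a pointwise lower bound on transition probabilities is the method of \cite[Chapter 19]{LPW}. Starting the lamps at the maximum of an eigenfunction, and then using convexity in the local times, comes from \cite{KP}. The use of a maximal function to study mixing is due to Basu, Hermon and Peres \cite{BHP}; here a telescoping sum replaces the maximal inequality they use.

\subsection{Outline}

Section \ref{sec:not} fixes notation and lists the textbook facts we use. Section \ref{sec:pre} proves the estimates on the base walk. In Section \ref{sec:rel} we split $K$ into $n\times n$ blocks and obtain Theorem \ref{thm:rel} from their Rayleigh quotients. Section \ref{sec:mix} proves Theorem \ref{thm:mix}. The upper bound follows by conditioning on the path of the walker, and all the lower bounds follow from one inequality applied to two test functions.

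\section{Notations}\label{sec:not}

The walk on $G$ is $(X_t)$, and $\Pv_x,\E_x$ refer to its law started from $x$. We abbreviate $\thit=\thit(G)$ and $\tcov=\tcov(G)$. From now on $\la_*$ always refers to $Q$. The distances to stationarity of the three chains are $d_G$, $d_H$ and $d^\diamond$. Put
\[
N_v(t)=\#\{0\le i<t:X_i=v\},\qquad T_k=\min\{t:N_v(t)\ge k\text{ for all }v\in G\}.
\]
Note that $\sum_vN_v(t)=t$.

On $\R^G$ we use the standard inner product and norm, and $J$ is the matrix with all entries $1/n$. Since $G$ is regular and the walk is lazy, $P$ is symmetric with spectrum in $[0,1]$, and its stationary law $\pi_G$ is uniform.

We use the following textbook facts.
\begin{itemize}
\item $d(s+t)\le2d(s)d(t)$. Indeed, $2d(t)$ is the $\ell^\infty$ operator norm of the $t$-step matrix minus its limit.
\item $\thit\le2\max_w\E_{\pi_G}\tau_w$ \cite[Lemma 10.2]{LPW}.
\item If $\xi$ is a standard Gaussian vector in $\R^n$, $n\ge2$, then $\Eg[\xi_iF(\xi)]=\Eg[\partial_iF(\xi)]$ for Lipschitz $F$, and $\Eg\max_i\xi_i\ge c_0\sqrt{\log n}$ for a universal $c_0>0$.
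\end{itemize}

\section{Preliminaries}\label{sec:pre}

Let $\Gamma=\sum_{t\ge0}(P^t-J)$. This matrix vanishes on constants, is positive definite on their orthogonal complement, and satisfies $(I-P)\Gamma=I-J$. The \emph{Gaussian free field} is the centered Gaussian vector $\eta=(\eta_v)_{v\in G}$ with covariance $\Gamma$. We write $\Pg,\Eg$ for its law; these symbols never average over the walk. Since $\sum_v\eta_v=0$, the maximum $M=\max_v\eta_v$ is nonnegative.

\begin{lemma}\label{lem:ibp}
Let $F=\max_{v\in S}(\eta_v-b_v)$, where $\emptyset\ne S\subseteq G$ and the $b_v$ are constants. Let $p(x)$ be the probability that this maximum is attained at $x$, with $p(x)=0$ for $x\notin S$. Then
\[
\Eg\bigl[(\eta_x-(P\eta)_x)F\bigr]=p(x)-\frac1n\qquad(x\in G).
\]
\end{lemma}

\begin{proof}
For $v\ne w$ the difference $\eta_v-\eta_w$ has positive variance, so the maximizer is almost surely unique. Writing $\eta=\Gamma^{1/2}\xi$ and integrating by parts gives $\Eg[\eta_xF]=\sum_v\Gamma(x,v)p(v)$. Now apply $I-P$.
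\end{proof}

The first potential is a function of the position of the walk and the set of unvisited vertices.

\begin{lemma}\label{lem:cover}
$n\,\Eg M^2\le2\tcov$.
\end{lemma}

\begin{proof}
For nonempty $S\subseteq G$ put $M_S=\max_{v\in S}\eta_v$ and
\[
\Phi(x,S)=\Eg\bigl[\tfrac12M_S^2-\eta_xM_S\bigr]=\tfrac12\Eg\bigl[(M_S-\eta_x)^2-\eta_x^2\bigr].
\]
Suppose that $S'=S\setminus\{x\}$ is nonempty. Then $\Phi(x,S')\ge\Phi(x,S)$, because either $S'=S$ or $M_S-\eta_x=(M_{S'}-\eta_x)_+$. As $x\notin S'$, Lemma \ref{lem:ibp} gives
\[
\sum_yP(x,y)\Phi(y,S')=\Phi(x,S')-\frac1n\ge\Phi(x,S)-\frac1n .
\]
Hence, with $S_t=G\setminus\{X_0,\dots,X_{t-1}\}$, the process $\Phi(X_t,S_t)+t/n$ stopped at $\taucov$ is a submartingale. At $t=\taucov$ we have $S_t=\{X_t\}$, and so $\Phi(X_t,S_t)\le0$. Since $\Phi$ is bounded, optional stopping yields $\Phi(x,G)\le\tcov/n$ for every $x$. The average of $\Phi(x,G)$ over $x$ is $\frac12\Eg M^2$.
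\end{proof}

The second potential is a function of the position and the numbers of visits.

\begin{lemma}\label{lem:multi}
$\E_xT_k\le2nk+8n\,\Eg M^2$ for every $x\in G$ and every integer $k\ge1$.
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt k$ and $\Delta=M-\min_v\eta_v$. For $\ell\in\R^G$ put
\[
F_\ell=\max_{v\in G}(\eta_v-\ell_v/\sigma),\qquad
\Psi(x,\ell)=\Eg\bigl[(\sigma+M-\eta_x)F_\ell\bigr].
\]
The weight $\sigma+M-\eta_x$ lies in $[\sigma,\sigma+\Delta]$.

Obtain $\ell'$ from $\ell$ by adding $1$ to the coordinate $x$, and let $A$ be the event that the maximum defining $F_{\ell'}$ is attained at $x$. Then $F_\ell-F_{\ell'}\ge\one_A/\sigma$, so $\Psi(x,\ell)-\Psi(x,\ell')\ge\Pg(A)$. By Lemma \ref{lem:ibp},
\[
\sum_yP(x,y)\Psi(y,\ell')=\Psi(x,\ell')+\Pg(A)-\frac1n\le\Psi(x,\ell)-\frac1n .
\]
Thus $\Psi(X_t,N(t))+t/n$ is a supermartingale. Its initial value is at most $\Eg[(\sigma+\Delta)M]$.

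For $t\le T_k$ some vertex has $N_v(t)\le k$, so $F_{N(t)}\ge\min_v\eta_v-\sigma$. This lower bound is negative, and therefore
\[
\Psi(X_t,N(t))\ge\Eg\bigl[(\sigma+\Delta)(\min_v\eta_v-\sigma)\bigr].
\]
Stopping at $T_k\wedge t$ and letting $t\to\infty$, we get
\[
\E_xT_k/n\le\Eg(\sigma+\Delta)^2\le2k+2\,\Eg\Delta^2 .
\]
Finally $\Eg\Delta^2\le4\,\Eg M^2$, because $-\min_v\eta_v$ has the same law as $M$.
\end{proof}

The next corollary is all that we need from this section.

\begin{corollary}\label{cor:base}
For all $x\in G$, $k\ge1$ and $t\ge0$,
\begin{align}
\E_xT_k&\le16\,\tcov+2nk,\label{eq:Tk}\\
d_G(t)^2&\le\tcov/(2t+1),\label{eq:dG}\\
\tcov&\ge\tfrac12c_0^2\,n\log n.\label{eq:nlogn}
\end{align}
\end{corollary}

\begin{proof}
Lemmas \ref{lem:cover} and \ref{lem:multi} give \eqref{eq:Tk}.

Every eigenvalue $\mu\ne1$ of $P$ satisfies $(2t+1)\mu^{2t}\le1/(1-\mu)$. Together with the Cauchy--Schwarz inequality, this gives
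\[
4\|P^t(x,\cdot)-\pi_G\|_{\rm TV}^2\le n\,(P^{2t}-J)(x,x)\le\frac{n\,\Gamma(x,x)}{2t+1}.
\]
Since $\Gamma(x,x)=2\,\Eg(\eta_x)_+^2\le2\,\Eg M^2\le4\tcov/n$, we obtain \eqref{eq:dG}.

The matrix $\Gamma-(I-J)$ is positive semidefinite. So $\eta$ has the law of $(I-J)\xi$ plus an independent centered Gaussian vector. Jensen's inequality gives $\Eg M\ge\Eg\max_v\xi_v\ge c_0\sqrt{\log n}$, and \eqref{eq:nlogn} follows from Lemma \ref{lem:cover}.
\end{proof}

\section{Relaxation time bounds}\label{sec:rel}

Let $(\psi_j)$ be an orthonormal eigenbasis of $Q$ in $L^2(\pi_H)$, with eigenvalues $\la_j$ and $\psi_1=1$. Each choice of indices $(j_v)_{v\in G}$ determines the space of functions
\[
(f,x)\longmapsto g(x)\prod_v\psi_{j_v}(f_v),\qquad g\in\R^G ,
\]
and $L^2(\pid)$ is the orthogonal sum of these spaces. On such a space $W$ acts on $g$ as $P$, and $U$ acts as the diagonal matrix $D$ with $D(v,v)=\la_{j_v}$. Hence $K$ is the direct sum of the positive semidefinite blocks $DPD$.

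The constants lie in the \emph{trivial} block, where $D=I$. It follows that $1-1/\trel(H\wr G)$ is the maximum of
\begin{equation}\label{eq:rayleigh}
\frac{\langle Dg,PDg\rangle}{\|g\|^2}
\end{equation}
over all blocks and all $g\ne0$, subject to $g\perp\one$ in the trivial block. Write $\gamma=1-\la_*=1/\trel(H)$ and $\mathcal E(g)=\langle g,(I-P)g\rangle$.

\subsection{Proof of the lower bound of Theorem \ref{thm:rel}}

Fix $w\in G$, and take a block with $|D(w,w)|=\la_*$ and $D(v,v)=1$ for $v\ne w$. Since we may change the sign of $g(w)$ in \eqref{eq:rayleigh}, we can assume that $D(w,w)=\la_*$.

First let $g=\one$. As $P-J$ is positive semidefinite, \eqref{eq:rayleigh} is at least $(1-\gamma/n)^2\ge1-2\gamma/n$. Thus $\trel(H\wr G)\ge n\,\trel(H)/2$.

Next let $g(x)=\E_x\tau_w$. Then $g(w)=0$, so $Dg=g$, and $(I-P)g=1$ off $w$. Therefore
\[
\trel(H\wr G)\ge\frac{\|g\|^2}{\mathcal E(g)}=\frac{\sum_xg(x)^2}{\sum_xg(x)}\ge\frac1n\sum_xg(x)=\E_{\pi_G}\tau_w .
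\]
For a suitable $w$ this is at least $\thit/2$. Averaging the two bounds completes the proof.\qed

\subsection{Proof of the upper bound of Theorem \ref{thm:rel}}

Let $P_w$ be $P$ with the row and column of $w$ deleted. The positive definite matrix $(I-P_w)^{-1}=\sum_tP_w^t$ has nonnegative entries and row sums $\E_x\tau_w$, so its eigenvalues are at most $\thit$. Consequently
\begin{equation}\label{eq:poincare}
\|g-g(w)\one\|^2\le\thit\,\mathcal E(g)\qquad(g\in\R^G,\ w\in G).
\end{equation}
If $g\perp\one$, the left side is at least $\|g\|^2$. So in the trivial block \eqref{eq:rayleigh} is at most $1-1/\thit$.

In any other block, choose $w$ with $|D(w,w)|\le\la_*$, and let $\|g\|=1$. The entries of $DPD$ are bounded in modulus by those of $P$. The entry at $(w,w)$ is smaller by at least $(1-\la_*^2)/2\ge\gamma/2$. Hence
\[
1-\langle Dg,PDg\rangle\ge\mathcal E(|g|)+\frac\gamma2\,g(w)^2 .
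\]
On the other hand, \eqref{eq:poincare} applied to $|g|$ gives
\[
1\le2\thit\,\mathcal E(|g|)+2n\,g(w)^2 .
\]
Comparing the two displays, we conclude that $\trel(H\wr G)\le\max\{2\thit,\,4n\,\trel(H)\}$.\qed

\section{Mixing time bounds}\label{sec:mix}

Write $m=\tmix(H,\ve_n)$ and $t^\diamond=\tmix(H\wr G)$. Both are at least $1$, since $d(0)\ge1/2$ for any chain with at least two states.

\subsection{Proof of the upper bound of Theorem \ref{thm:mix}}

Submultiplicativity gives $d_H(8m)\le\ve_n(2/3)^7\le1/(16n)$. Condition on $X_0,\dots,X_t$. The lamps are then independent, and the lamp at $v$ has made at least $N_v(t)$ steps of $Q$. If $T_{8m}\le t$, their joint law is therefore within $n\,d_H(8m)\le1/16$ of $\pi_H^{\otimes G}$ in total variation. Comparing the chain first with $\pi_H^{\otimes G}\otimes P^t(x,\cdot)$ and then with $\pid$, we get
\[
d^\diamond(t)\le\max_x\Pv_x(T_{8m}>t)+\frac1{16}+d_G(t).
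\]
Take $t=\lceil128(\tcov+nm)\rceil$. The first term is at most $1/8$ by \eqref{eq:Tk} and Markov's inequality. The last is at most $1/16$ by \eqref{eq:dG}. Hence $t^\diamond\le t\le129(\tcov+nm)$.\qed

\subsection{Proof of the lower bounds of Theorem \ref{thm:mix}}

For the rest of the section put
\[
t=6t^\diamond+1,\qquad N_v=N_v(t),\qquad R=Q^2,\qquad\theta=\la_*^2 .
\]
On functions of mean zero, $R$ has spectrum in $[0,\theta]$.

\begin{lemma}\label{lem:test}
For all $x\in G$, $a\in H$ and $\phi\colon H\to[0,\infty)$,
\[
\E_x\prod_{v\in G}(R^{N_v}\phi)(a)\ge\frac34\,\pi_H(\phi)^n .
\]
\end{lemma}

\begin{proof}
Let $r=3t^\diamond$, so that $d^\diamond(r)\le1/16$. For states $\alpha,\beta$ of $H\wr G$, reversibility and the Cauchy--Schwarz inequality give, as in \cite[Lemma 19.3]{LPW},
\[
\frac{K^{2r}(\alpha,\beta)}{\pid(\beta)}=\sum_z\frac{K^r(\alpha,z)K^r(\beta,z)}{\pid(z)}
\ge\Bigl(\sum_zK^r(\alpha,z)\wedge K^r(\beta,z)\Bigr)^2\ge\Bigl(\frac78\Bigr)^2>\frac34 .
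\]
Since $U$ preserves $\pid$, every row of $UK^{2r}U=(U^2W)^{t-1}U^2$ also dominates $\frac34\pid$. Under this matrix, given the path of the walker, the lamps are independent and the lamp at $v$ makes exactly $N_v$ steps of $R$. Start the walker at $x$ and every lamp at $a$, and integrate $\prod_v\phi(f_v)$.
\end{proof}

\subsubsection{The cover time and the relaxation time of the lamps}

Choose $\psi$ with $R\psi=\theta\psi$ and $\pi_H(\psi)=0$, scaled so that $\psi(a)=\max|\psi|=1$ for some $a\in H$. Lemma \ref{lem:test} with $\phi=1-\psi$ gives
\[
\E_x\prod_v(1-\theta^{N_v})\ge\frac34,
\]
where $0^0=1$. The product is at most $1$, and it vanishes unless $\taucov\le t-1$. So each block of $t-1$ steps covers $G$ with probability at least $3/4$, wherever it starts. In particular $t\ge n$, and
\begin{equation}\label{eq:lowcov}
\tcov\le\tfrac43(t-1)=8t^\diamond .
\end{equation}
By the inequality of arithmetic and geometric means, the same product is at most $\exp(-\sum_v\theta^{N_v})\le\exp(-n\theta^{t/n})$. As $\log(4/3)<1/3$, this gives
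\begin{equation}\label{eq:theta}
\theta^{t/n}\le\frac1{3n}.
\end{equation}
If $\la_*>0$, then $\log(1/\la_*)\le1/\la_*-1=1/(\trel(H)-1)$. Taking logarithms in \eqref{eq:theta}, we find
\begin{equation}\label{eq:lowrel}
(\trel(H)-1)\,n\log n\le2t\le14t^\diamond .
\end{equation}
This also holds if $\la_*=0$, since the left side is then zero.

\subsubsection{The mixing time of the lamps}

Let $s=\lceil2t/n\rceil\le3t/n$. At least $n/2$ vertices have $N_v\le s$, and $\theta^s\le1/(9n^2)$ by \eqref{eq:theta}. Fix $B\subseteq H$ and define
\[
g=\one_B-\pi_H(B),\qquad h=\sup_{j\ge s}|R^jg| .
\]
Then $0\le h\le1$. Since $R^jg\to0$, we also have $h\le\sum_{j\ge s}|R^j(I-R)g|$.

From $\theta^s<1/e<(s/(s+1))^s$ we get $\theta<s/(s+1)$. So $z\mapsto z^j(1-z)$ is increasing on $[0,\theta]$ for each $j\ge s$. Taking norms in $L^2(\pi_H)$, where $\|g\|_2\le1/2$, we obtain
\[
\pi_H(h)\le\sum_{j\ge s}\theta^j(1-\theta)\|g\|_2\le\frac{\theta^s}2\le\frac1{18n^2}.
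\]

Now fix $a\in H$ and put $\delta=|R^{2s}g(a)|=|Q^{4s}(a,B)-\pi_H(B)|$. For every $k\le s$,
\[
\delta\le\bigl(R^k|R^{2s-k}g|\bigr)(a)\le R^kh(a).
\]
Apply Lemma \ref{lem:test} with $\phi=1-h$. All factors in the product lie in $[0,1]$, and at least $n/2$ of them are at most $1-\delta$. Hence
\[
e^{-n\delta/2}\ge\frac34\bigl(1-n\,\pi_H(h)\bigr)\ge\frac34\cdot\frac{35}{36}>e^{-1/3},
\]
so $\delta\le2/(3n)\le\ve_n$. Since $a$ and $B$ were arbitrary, $m\le4s$, and therefore
\begin{equation}\label{eq:lowmix}
nm\le12t\le84t^\diamond .
\end{equation}

Adding \eqref{eq:lowcov} and \eqref{eq:lowmix} proves the lower bound in \eqref{eq:mix}. Each of the three terms in \eqref{eq:mixlow} is also at most a constant times $t^\diamond$. For the first this is \eqref{eq:lowcov}. For the second, combine \eqref{eq:lowrel} with \eqref{eq:nlogn} and \eqref{eq:lowcov}. For the third, $d_H(2m)\le2/9$ gives $\tmix(H)\le2m$, and \eqref{eq:lowmix} applies.\qed

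\section{Further directions}

The proofs use only that $P$ is symmetric and irreducible with $P(x,x)\ge1/2$, so both theorems hold for every such base chain. They determine the mixing time up to a constant factor, and do not address the question from \cite{KP} of which pairs $G,H$ exhibit cutoff. It would be interesting to know whether a variant of the potential $\Psi$, adapted to the mixing profile of $Q$, can identify the leading constant.

\end{document}
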